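\documentclass[pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Ot}{\widetilde O}

\begin{document}

\title{Quadratic binary optimization of near-linear size \\ for solving the minimum bin packing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of binary variables limits which problems fit on quantum and quantum-inspired annealers.
We study this number for bin packing with cardinality constraints, which models the loading of spent nuclear fuel into repository canisters.
For $n$ fuel elements and $m$ canisters, the existing quadratic unconstrained binary optimization model has more than $nm$ variables.
We construct an exact model with $O(d\log^3\!P\,\log(nP))$ variables and at most four couplings per variable, where $P$ is the heat limit and $d\le P$ is the number of different heat outputs.
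Up to logarithmic factors, the best bound that we can obtain from earlier models is $\min\{n,md,d^2\}$, and ours is $d$.
The key step is a proof that some optimal filling can be assembled by $O(d\log^2\!P)$ repeated operations, however large $n$ is.
The linear dependence on $d$ is optimal up to logarithmic factors for models whose ground states specify the filling on their own.
\end{abstract}

\maketitle

\section{Introduction}

Many industrial planning tasks are combinatorial optimization problems.
To run one on a quantum annealer, one writes it as quadratic unconstrained binary optimization (QUBO), so that its solutions become ground states of an Ising Hamiltonian~\cite{Lucas}.
Quantum-inspired solvers, such as SimCIM~\cite{Tiunov} and simulated bifurcation~\cite{Goto}, take the same input.
For all of them the numbers of variables and couplings are basic resources, and both depend strongly on the formulation.

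One such task is minimum bin packing.
It arises when spent nuclear fuel is distributed among canisters with a limited heat output~\cite{Zerovnik}.
Bozhedarov \emph{et al.}~\cite{Source} gave a QUBO for this canister filling (CF) problem and tested it on up to ten elements.
For $n$ elements, $m$ canisters, heat limit $P$ and minimum occupancy $N_{\min}$, it has
\begin{equation}\label{eq:old}
m\left(1+n+\lceil\log P\rceil+\lceil\log N_{\min}\rceil\right)
\end{equation}
variables, which is quadratic in $n$ when canisters are small.
(Logarithms are binary, and $\Ot$ hides powers of $\log(nP)$.)
Other QUBO models of bin packing remove the slack bits but keep the $nm$ assignment variables~\cite{Montanez,Cellini}.
Friedl \emph{et al.}~\cite{Friedl} recently encoded permutations with $O(n\log^2n)$ variables, which leads to a model of size $\Ot(n)$.

In a large inventory recorded with finite precision, the number $d$ of different heat outputs is much smaller than $n$.
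Cutting stock models exploit this.
The aggregated assignment model~\cite{Kantorovich} has $O(md)$ integer variables, and the one-cut~\cite{Dyckhoff} and arc-flow~\cite{Carvalho} models have $O(dP)$.
Eisenbrand and Shmonin~\cite{ES} showed that $\Ot(d)$ different canister contents suffice, and listing them takes $\Ot(d^2)$ bits.
Jansen, Klein and Verschae~\cite{JKV} showed that all but $\Ot(d)$ canisters can be taken to hold at most $\log(P+1)$ types of elements.
Their exceptional canisters are unrestricted, so the list may still have $\Ot(d^2)$ entries.
Preprocessing can remove the dependence on $n$ from the instance~\cite{KK,JKW}.
The recent fixed-parameter algorithm of Koana and Kumabe~\cite{Koana} uses an integer program with $(d+1)d^d$ variables.

In this work, we give an exact QUBO for the CF problem with $\Ot(d)$ variables and couplings.
To our knowledge, this is the first exact formulation of bin packing, as a QUBO or as an integer program, whose size is near-linear in $d$.
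Its variables describe a short schedule of operations that assembles the filling.
The main new ingredient is an exchange argument that acts on many canisters at once and bounds the length of this schedule.
All results are analytical.

The paper has the following structure.
Section~\ref{sec:CF} defines the problem and builds the Hamiltonian.
Section~\ref{sec:bench} proves the bound on its size, compares it with earlier models, and gives lower bounds.
Section~\ref{sec:concl} concludes, and the Appendix treats preprocessing.

\section{Canister filling optimization problem}\label{sec:CF}

An instance has $d$ types of fuel elements with distinct integer heat outputs $1\le p_t\le P$, where $P\ge2$.
Thus $d\le P$.
There are $n_t\ge1$ elements of type $t$, with $n=\sum_tn_t$, and $m\le n$ available canisters.
A used canister must hold between $N_{\min}$ and $N_{\max}$ elements, where $1\le N_{\min}\le N_{\max}\le P$.
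For $N_{\max}=P$ the upper limit is redundant, and we recover the problem of Ref.~\cite{Source}.
If also $N_{\min}=1$, we have ordinary bin packing.
All numbers are given in binary, and we put
\begin{equation}
w=\lceil\log(P+1)\rceil,\qquad b=\lceil\log(n+1)\rceil .
\end{equation}

A \emph{pattern} $c\in\mathbb Z_{\ge0}^d$ describes a bundle with $c_t$ elements of type $t$.
Its \emph{state} is the pair of its heat and its count,
\begin{equation}
s(c)=\Big(\sum_tp_tc_t,\ \sum_tc_t\Big).
\end{equation}
A state $(h,k)$, and any pattern with that state, is \emph{admissible} if $h\le P$ and $N_{\min}\le k\le N_{\max}$.
A \emph{filling} assigns integers $\lambda_c\ge0$ to the admissible patterns so that
\begin{equation}\label{eq:filling}
\sum_c\lambda_c\,c=(n_1,\dots,n_d).
\end{equation}
It uses $\sum_c\lambda_c$ canisters, and $M^*$ denotes the minimum of this number.
The instance is \emph{feasible} if some filling uses at most $m$ canisters.

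We describe a filling by a \emph{schedule} of $R$ records, where $d\le R\le n$ will be fixed in Sec.~\ref{sec:count}.
Record $r$ consists of a bit $y_r$, a $b$-bit integer $\mu_r$, and two states $u_r,v_r$ with $w$-bit coordinates.
It has one of two meanings.
\begin{itemize}
\item If $y_r=0$, it is a \emph{merge}: $\mu_r$ times, a bundle of state $u_r$ is joined to a bundle of state $v_r$.
\item If $y_r=1$, it is a \emph{seal}: $\mu_r$ bundles of state $u_r$ are placed in $\mu_r$ canisters.
\end{itemize}
Merges are the cuts of the one-cut model~\cite{Dyckhoff} read backwards.
That model has a variable for every possible cut, whereas we list only the operations that are used.

Let $[\cdot]$ be the indicator of a condition, and put $\nu_r=(1-y_r)\mu_r$.
The optimization problem is
\begin{equation}
M=\sum_{r=1}^Ry_r\mu_r\to\min,
\end{equation}
subject to
\begin{align}
&y_r=0\ \Rightarrow\ u_r\text{ and }v_r\text{ have count}\ge1,\label{c1}\\
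&y_r=1\ \Rightarrow\ u_r\text{ is admissible},\label{c2}\\
&M\le m,\label{c3}
\end{align}
and, for every $\sigma\in\mathbb Z^2$,
\begin{multline}\label{c4}
\sum_tn_t[\sigma=(p_t,1)]+\sum_r\nu_r[\sigma=u_r+v_r]\\
=\sum_r\mu_r[\sigma=u_r]+\sum_r\nu_r[\sigma=v_r].
\end{multline}
Condition~\eqref{c4} says that bundles of each state are consumed exactly as often as they are supplied or produced.
We call a schedule \emph{valid} if it satisfies \eqref{c1}--\eqref{c4}.

\begin{lemma}\label{lem:decode}
A valid schedule yields, in polynomial time, a filling with $M$ canisters, given as a list of at most $d+R$ patterns with multiplicities.
\end{lemma}

\begin{proof}
Keep a pool of bundles for each state, and start with the single elements.
Perform the merges in nondecreasing order of the count of $u_r+v_r$, and then perform the seals.

A merge that feeds pool $\sigma$ has a product with the same count as $\sigma$.
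By~\eqref{c1}, a merge that draws from $\sigma$ has a product with a larger count.
Hence all deposits into a pool precede all withdrawals from it.
By~\eqref{c4}, every withdrawal is possible and every pool ends empty.
So each element ends in one of $M$ sealed bundles, which are admissible by~\eqref{c2}.

For the running time, store identical bundles in groups, each with a pattern and a multiplicity.
There are $d$ groups at the start.
A withdrawal splits at most one group.
Pairing off, in order, two lists of $a$ and $a'$ groups with the same positive total multiplicity gives at most $a+a'-1$ groups.
Each record therefore increases the number of groups, sealed ones included, by at most one.
\end{proof}

The main difficulty in passing to QUBO is condition~\eqref{c4}, since comparing all pairs of records would cost $R^2$ variables.
We use the classical method of verification by sorting~\cite{GS}.
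Networks of this kind were used for QUBO in Ref.~\cite{Friedl}.

Form a list of \emph{entries}, each consisting of a key and an amount.
Type $t$ contributes $((p_t,1),n_t)$, and record $r$ contributes
\begin{equation}
(u_r,-\mu_r),\qquad(v_r,-\nu_r),\qquad(u_r+v_r,\nu_r).
\end{equation}
Pad the list with zero entries until its length $T$ is a power of two, so that $T<8R$.
Condition~\eqref{c4} states that the amounts with each key sum to zero.

Pass the list through a Bene\v{s} network~\cite{Benes}.
It has $T\log T-T/2$ two-way switches, and suitable settings realize every permutation.
The settings are additional free bits.
Let $\kappa_i$ be the $i$th output key and $S_i$ the sum of the first $i$ output amounts.
We require
\begin{equation}\label{c5}
S_T=0,\qquad \kappa_i\ne\kappa_{i+1}\ \Rightarrow\ S_i=0\quad(i<T).
\end{equation}
If~\eqref{c5} holds, every maximal run of equal keys sums to zero, and~\eqref{c4} follows.
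Conversely, if~\eqref{c4} holds, any setting that sorts the keys satisfies~\eqref{c5}.

Since $T<8n$, all keys, amounts and sums fit into $O(w+b)$ bits without overflow.
Addition, comparison and switching of such words take $O(w+b)$ gates.
Conditions \eqref{c1}--\eqref{c3} and~\eqref{c5} are therefore tested by a circuit of
\begin{equation}\label{eq:gates}
O\big(R\log(2R)\,(w+b)\big)
\end{equation}
two-input NAND gates.
Its free inputs are the schedule and the switch settings.
Its fixed inputs are constants and the bits of the instance.

We now turn the circuit into penalty terms.
Give each gate three private binary variables, $x,x'$ for its inputs and $o$ for its output, and set
\begin{equation}
\mathcal H_1=\sum_{\rm gates}\big(xx'+2xo+2x'o-2x-2x'-3o+3\big).
\end{equation}
This is Rosenberg's penalty~\cite{Rosenberg} for $1-o=xx'$.
Each term is zero if $o=\mathrm{NAND}(x,x')$ and is a positive integer otherwise.
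Attach one further variable, a \emph{pin}, to each fixed input and to the accepting output of the circuit.
Arrange the variables belonging to each wire in a path, and set
\begin{align}
\mathcal H_2&=\sum_{z,z'\text{ adjacent on a path}}(z-z')^2,\\
\mathcal H_3&=\sum_{z\text{ pinned to }0}z+\sum_{z\text{ pinned to }1}(1-z),
\end{align}
where the accepting output is pinned to $1$.
The penalty $\mathcal H_{\rm pen}=\mathcal H_1+\mathcal H_2+\mathcal H_3$ is a nonnegative integer.
It vanishes exactly on the accepting evaluations of the circuit.

Let $z_0,\dots,z_{b-1}$ be variables on the wires that carry the lowest $b$ bits of $M$.
The problem Hamiltonian is
\begin{equation}\label{eq:H}
\mathcal H=2^{-b}\sum_{i=0}^{b-1}2^iz_i+\mathcal H_{\rm pen}.
\end{equation}
The first term lies in $[0,1)$, so no penalty weight needs tuning.
When $\mathcal H_{\rm pen}=0$, that term equals $2^{-b}M$, because $M\le m<2^b$.
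Replacing each binary variable by a spin gives an Ising Hamiltonian with the same interaction graph.

\section{Benchmarking the formulation}\label{sec:bench}

It remains to show that a small $R$ loses no optimal value.
We do this first, and then measure the resulting size against other formulations and against lower bounds.

\subsection{Generating a short optimal schedule}\label{sec:count}

Put
\begin{align}
K_0&=2d\,\lceil\log(2N_{\max})\rceil,\\
R&=\min\{\,n,\ N_{\max}K_0,\ (2w+2)K_0\,\}.\label{eq:R}
\end{align}

\begin{lemma}\label{lem:short}
Every feasible instance has an optimal filling whose distinct patterns $c^1,\dots,c^K$ satisfy $K\le K_0$ and
\begin{equation}\label{eq:total}
\sum_{j=1}^K\sum_{t=1}^d\log(1+c^j_t)\le(2w+1)K_0 .
\end{equation}
It also has a valid schedule with $R$ records and $M=M^*$.
\end{lemma}

The first step of the proof is the argument of Ref.~\cite{ES}.
The second uses a pigeonhole principle in the manner of Gomory~\cite{Gomory} and of the sparsification lemma in Ref.~\cite{JKV}.
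That lemma exchanges elements between two canisters with the same pattern.
We exchange among all the distinct patterns simultaneously, which also controls those used only once.

\begin{proof}
Among the fillings with $M^*$ canisters, consider those that maximize
\begin{equation}
\Phi=\sum_c\lambda_c\|c\|_2^2 .
\end{equation}
Choose one of them with the fewest distinct patterns.
Denote these by $c^1,\dots,c^K$ and their multiplicities by $\lambda_j\ge1$, and put $\rho_t=\sum_jc^j_t$.

\emph{Step 1: there are few patterns.}
We claim that the $2^K$ sums $\sum_{j\in J}c^j$, with $J\subseteq\{1,\dots,K\}$, are all different.
Suppose that $J\ne J'$ give the same sum.
After removing common indices, $J$ and $J'$ are disjoint.
Both are nonempty, because patterns are nonnegative and nonzero.

Raising $\lambda_j$ by one on $J$ and lowering it by one on $J'$ gives a filling, and so does the opposite move.
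Optimality forces $|J|=|J'|$.
The two moves change $\Phi$ by opposite amounts, so by maximality they do not change it.
Repeating the first move $\min_{j\in J'}\lambda_j$ times then removes a pattern, which is a contradiction.

Write $k=N_{\max}$.
Since $\sum_t\rho_t\le kK$, the claim and the inequality of arithmetic and geometric means give
\begin{equation}
2^K\le\prod_t(1+\rho_t)\le(1+kK/d)^d .
\end{equation}
Thus $f(K/d)\le0$ for the convex function $f(x)=2^x-1-kx$.
At $x_0=2\log(2k)$ we have $1+kx_0\le1+2k^2<4k^2=2^{x_0}$, so $f(x_0)>0$.
As $f(0)=0$, convexity gives $f>0$ on $[x_0,\infty)$.
Hence $K/d<x_0$, and
\begin{equation}\label{eq:step1}
K\le K_0,\qquad\prod_t(1+\rho_t)\le2^{dx_0}\le2^{K_0}.
\end{equation}

\emph{Step 2: the patterns are jointly sparse.}
Consider all tuples $(a^1,\dots,a^K)$ of integer vectors with $0\le a^j\le c^j$ coordinatewise.
There are $\prod_{j,t}(1+c^j_t)$ of them.
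Give each tuple the signature
\begin{equation}
\Big(\sum_ja^j;\ s(a^1),\dots,s(a^K)\Big).
\end{equation}
Each state here lies in $\{0,\dots,P\}^2$.
By~\eqref{eq:step1}, there are at most $2^{K_0}\,2^{2wK}\le2^{(2w+1)K_0}$ signatures.

Suppose that two different tuples have the same signature, and let $(g^1,\dots,g^K)\ne0$ be their difference.
Then
\begin{equation}
-c^j\le g^j\le c^j,\qquad s(g^j)=0,\qquad\sum_jg^j=0,
\end{equation}
where $s$ is extended linearly.
So $c^j\pm g^j$ is a pattern with the same state as $c^j$, and is admissible.
Fix a sign and, for every $j$, replace one canister of pattern $c^j$ by one of pattern $c^j\pm g^j$.
This preserves~\eqref{eq:filling} and the number of canisters.
It changes $\Phi$ by
\begin{equation}
\pm2\sum_jc^j\cdot g^j+\sum_j\|g^j\|_2^2 .
\end{equation}
For at least one sign this is positive, contradicting maximality.
All signatures are therefore different, which proves~\eqref{eq:total}.

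\emph{Step 3: the schedule.}
If $c^j$ is a sum of $q_j$ available pieces, its $\lambda_j$ canisters can be produced by $q_j-1$ merges and one seal, each with multiplicity $\lambda_j$.
With single elements as pieces, this takes $\sum_{j,t}c^j_t\le\min\{n,N_{\max}K_0\}$ records.

Alternatively, take as pieces the bundles of $2^i$ elements of one type, following the binary expansions of the $c^j_t$.
An integer $c$ has at most $\log(1+c)$ ones in its expansion.
Hence $\sum_jq_j\le(2w+1)K_0$ by~\eqref{eq:total}.
These pieces are prepared by doubling.
Let
\begin{equation}
\theta_{t,i}=\sum_j\lambda_j\lfloor c^j_t/2^i\rfloor,\qquad\text{so that }\theta_{t,0}=n_t.
\end{equation}
For each $i\ge1$ with $\theta_{t,i}>0$, add a merge of multiplicity $\theta_{t,i}$ that joins two bundles of $2^{i-1}$ elements of type $t$.
The number of bundles of size $2^i$ left after the doublings is $\theta_{t,i}-2\theta_{t,i+1}$, exactly the number needed as pieces.
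There are at most $d\log N_{\max}\le K_0$ doublings, so this schedule has at most $(2w+2)K_0$ records.

In both schedules every bundle is part of an admissible pattern and every multiplicity is at most $n$, so the numbers fit in the records.
Each bundle is consumed exactly once, which gives~\eqref{c4}.
Conditions \eqref{c1}--\eqref{c3} hold by construction.
Take the shorter schedule and pad it to $R$ records by merges with $\mu_r=0$ and $u_r=v_r=(1,1)$.
\end{proof}

\begin{theorem}\label{thm:main}
With $R$ given by~\eqref{eq:R}, the Hamiltonian~\eqref{eq:H} can be built in time polynomial in the binary length of the instance, and it has the following properties.

(i) If the instance is feasible, then $\min\mathcal H=2^{-b}M^*<1$, and every ground state decodes in polynomial time to an optimal filling.
Otherwise $\min\mathcal H\ge1$.

(ii) The number of variables is
\begin{equation}\label{eq:D}
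D=O\big(d\,\log^3\!P\,\log(nP)\big).
\end{equation}
If $N_{\max}$ is bounded by a constant, then
\begin{equation}\label{eq:D2}
D=O\big(d\,\log(2d)\,\log(nP)\big).
\end{equation}

(iii) Each variable is coupled to at most four others.
All linear and quadratic coefficients of $\mathcal H_{\rm pen}$ are integers in $[-3,3]$.
The quadratic coefficients depend only on $d$, $R$, $w$ and $b$.
\end{theorem}

\begin{proof}
A configuration with $\mathcal H<1$ has zero penalty, so it contains a valid schedule.
By Lemma~\ref{lem:decode}, the instance is then feasible and $\mathcal H=2^{-b}M\ge2^{-b}M^*$.
Conversely, for a feasible instance, Lemma~\ref{lem:short} and a sorting choice of the switches give a configuration with $\mathcal H=2^{-b}M^*$.
This proves (i).

There are three variables per gate and one per pin, so $D$ obeys the bound~\eqref{eq:gates}.
In general $R=O(d\log^2P)$, and $\log(2R)=O(\log P)$ because $d\le P$.
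For bounded $N_{\max}$ we have $R=O(d)$.
This proves (ii), and the circuit can clearly be written down in polynomial time.

A variable has at most two neighbours in its gate and two on its path.
Its gate or pin contributes $-3$, $-2$ or $\pm1$ to its linear coefficient, and the path adds $0$, $1$ or $2$.
A pair of variables receives $1$ or $2$ from a common gate and $-2$ from a path link.
The bits of the instance enter only through the linear term $\mathcal H_3$.
This proves (iii).
\end{proof}

Only the $b$ linear terms of the objective need more than constant precision.
They can be avoided by minimizing $\mathcal H_{\rm pen}$ alone and performing a binary search over $m$.
The gate condition is also the linear constraint $2\le x+x'+2o\le3$, so we obtain an exact 0--1 linear program of the same size.

\subsection{Benchmarking}

Table~\ref{tab} compares worst-case sizes.
Its four middle rows are our direct binary transcriptions of the cited methods, not QUBO bounds stated in those papers.
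Integer variables are expanded in binary, and products are computed by circuits.
In the permutation row, the elements are ordered by a network and the order is cut into canisters.
The pattern list stores all $d$ entries of $\Ot(d)$ patterns.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Formulation & Variables & Example\\ \hline
Assignment~\cite{Source} & Eq.~\eqref{eq:old} & $P^4$\\
Aggregated assignment~\cite{Kantorovich} & $\Ot(md)$ & $P^3$\\
Permutation network~\cite{Friedl} & $\Ot(n)$ & $P^2$\\
One-cut, arc-flow~\cite{Dyckhoff,Carvalho} & $\Ot(dP)$ & $P^2$\\
Pattern list~\cite{ES,JKV} & $\Ot(d^2)$ & $P^2$\\ \hline
Theorem~\ref{thm:main} & $\Ot(d)$ & $P$\\ \hline
\end{tabular}
\caption{Sizes of the formulations. The last column takes $d=\Theta(P)$, $n=P^2$ and $m=\Theta(n)$, and omits logarithmic factors. The one-cut and arc-flow row ignores cardinality constraints.}
\label{tab}
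\end{table}

Since $d\le n$ and $d\le P$, our bound is never worse than another row by more than logarithmic factors.
In the example it is quadratically smaller than the best of them.
At fixed precision, $D$ grows like $\log n$, whereas Eq.~\eqref{eq:old} grows like $n^2$.
The clique embedding used in Ref.~\cite{Source} takes $O(D^2)$ physical qubits, which is now $\Ot(d^2)$.
By Theorem~\ref{thm:main}(iii), one embedding serves all instances with the same $d,R,w,b$.

The remaining dependence on $n$ can be removed by the preprocessing method of Refs.~\cite{KK,JKW}, as shown in the Appendix.

\begin{corollary}\label{cor}
In time polynomial in $P$ and $\log n$, the CF problem reduces to an exact QUBO of degree at most four with $O(d^2\log^4\!P)$ variables, whatever $n$ and $m$ are.
\end{corollary}

\subsection{Analysis}

We give two limits on further improvement.
Both allow arbitrary connectivity.
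Call a formulation \emph{self-contained} if a filling is recovered from any ground state by a rule that is not given the multiplicities $n_t$.
The formulation of Theorem~\ref{thm:main} is self-contained, since the pins store the instance.
The aggregated assignment, arc-flow and pattern-list models are too, while that of Corollary~\ref{cor} is not.

\begin{proposition}\label{prop:count}
Fix $P$, $p_1,\dots,p_d$, $N_{\max}$ and $n\ge d$, and let $N_{\min}=1$ and $m=n$.
For some multiplicities, a self-contained formulation has more than $(d-1)\log(n/d)-1$ variables.
\end{proposition}

\begin{proof}
All $\binom{n-1}{d-1}\ge(n/d)^{d-1}$ choices of the multiplicities are feasible.
A filling determines them by~\eqref{eq:filling}, so different choices have different ground states.
There are fewer than $2^{D+1}$ binary strings of length at most $D$.
\end{proof}

Thus, for $n\ge d^2\ge4$ and $P\le n^{O(1)}$, the bound~\eqref{eq:D} is optimal among self-contained formulations up to a factor $O(\log^3P)$.
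For canisters with a bounded number of slots, \eqref{eq:D2} is optimal up to a factor $O(\log d)$.

For unrestricted formulations we use a reduction of Chen, Jansen and Zhang~\cite{CJZ}.
For every fixed $\delta>0$, it maps a 3-SAT formula with $q$ clauses, in polynomial time, to an equivalent question: do polynomially many jobs of integer length fit on a given number of identical machines within makespan $O_\delta(q^{1+\delta})$?
This is the feasibility question of the CF problem with $N_{\min}=1$ and $N_{\max}=P=O_\delta(q^{1+\delta})$.

\begin{proposition}\label{prop:cond}
Let $0<\varepsilon<1$.
Suppose that feasibility reduces in polynomial time to comparing a threshold with the minimum of a QUBO on $\Ot(P^{1-\varepsilon})$ variables.
Then 3-SAT with $q$ clauses is solvable in time $2^{O(q^{1-\varepsilon/2})}$.
\end{proposition}

\begin{proof}
Take $\delta=\varepsilon/4$.
The QUBO has $O(q^{1-\varepsilon/2})$ variables, and we try all their values.
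\end{proof}

Since $d\le P$, the same conclusion follows from $\Ot(d^{1-\varepsilon})$ variables.
It would be much stronger than the recently announced $2^{o(q)}$ running time (see Ref.~\cite{Kundu}), and we know of no such algorithm.

The improvement is asymptotic.
The circuit has large constants, so Eq.~\eqref{eq:old} remains far smaller for the three-canister instances tested in Ref.~\cite{Source}.
Because $R\le n$, our model is the smaller one once $m$ exceeds a constant multiple of $\log(2n)\log(nP)$.
The logarithmic factors also matter when the heat outputs have very many digits.
Finally, we prove no bound on the time an annealer needs to reach a ground state.

\section{Conclusion}\label{sec:concl}

We have shown that the CF problem, and with it minimum bin packing, has an exact QUBO of degree at most four whose size is near-linear in the number of different heat outputs.
The bound rests on the existence of an optimal filling that is assembled by $O(d\log^2P)$ repeated merges and seals.
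The exponent of $d$ is optimal for self-contained formulations, and for all polynomial-time formulations unless 3-SAT is solvable in time $2^{q^{1-\Omega(1)}}$.
It remains open whether the logarithmic factors can be removed, and how annealers perform on this encoding.

\section*{Appendix}

We prove Corollary~\ref{cor} using the proximity theorem of Eisenbrand and Weismantel~\cite{EW}.
Consider a feasible and bounded integer program with $d$ equations, nonnegative variables, and integer matrix entries of absolute value at most $\Delta$.
The theorem states that every optimal vertex of its linear relaxation lies within $\ell_1$-distance $d(2d\Delta+1)^d$ of an optimal integer solution.
We apply it to minimizing $\sum_c\lambda_c$ subject to~\eqref{eq:filling}, and put $\Gamma=d(2dP+1)^d$.

The relaxation can be solved in time polynomial in $P$ and $\log n$.
Take the graph with nodes $(t,h,k)$, where $0\le t\le d$ and $0\le h,k\le P$, and arcs
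\begin{equation}
(t-1,h,k)\to(t,h+ap_t,k+a),\qquad a=0,1,2,\dots
\end{equation}
Admissible patterns are the paths from $(0,0,0)$ to nodes $(d,h,k)$ with $(h,k)$ admissible.
The relaxation is therefore a flow problem of polynomial size with $d$ side constraints.
If it is infeasible, so is the instance.
Otherwise, decompose an optimal flow into polynomially many paths and find an optimal vertex $\lambda^*$ of the relaxation restricted to those patterns.
The restriction is a face, so $\lambda^*$ is an optimal vertex of the full relaxation.
It has at most $d$ nonzero coordinates.

Fill $\lambda_c^0=\max\{0,\lceil\lambda^*_c\rceil-\Gamma\}$ canisters with each pattern $c$ in advance.
If a filling exists, the proximity theorem gives an optimal one with $\lambda\ge\lambda^0$.
So it suffices to solve the residual instance, with $m$ lowered by $\sum_c\lambda^0_c$.
We treat directly the trivial cases in which no elements or no canisters remain, drop exhausted types, and cap $m$ at the number of remaining elements.

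Since $0\le\lambda^*_c-\lambda_c^0\le\Gamma$, the residual multiplicities are nonnegative and sum to some $n'\le d\,\Gamma P$.
Hence $\log n'=O(d\log P)$, and~\eqref{eq:D} gives $O(d^2\log^4P)$ variables.

\end{document}
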